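\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\cL{\mathscr L}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\def\embed{\hookrightarrow}
\def\norm#1{\|#1\|}

\title{Bounded solutions and a sharp regularity threshold\\ for the stochastic Cahn-Hilliard equation\\ with potentials of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic Cahn-Hilliard equation in dimensions two and three, when the convex part of the potential is given by an everywhere defined maximal monotone graph $\beta$. In this generality the nonlinear term is only known to be integrable. We prove well-posedness in the class of solutions which are continuous and bounded at positive times, for a class of multivalued graphs with no limitation on growth. No symmetry, moment or mass conservation hypothesis is needed. We also show that, for finite-energy data and $H^1$-valued noise, the chemical potential lies in $L^2(0,T;H^1)$ as soon as $\beta'\lesssim1+\beta^2$. The exponent $2$ is optimal: one extra squared logarithm can destroy this property almost surely, however smooth the noise is.
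\end{abstract}

\section{Introduction}

Phase separation in a binary alloy subject to thermal fluctuations is described by the Cahn-Hilliard equation with a random force \cite{CH,Cook}. On a smooth bounded domain $D\subset\R^N$, $N=2,3$, it takes the form
\begin{align}
du-\Delta w\,dt=B\,dW\qquad&\text{in }Q:=(0,T)\times D,\label{eq1}\\
w=-\Delta u+\xi+\pi(u)+g,\quad \xi\in\beta(u)\qquad&\text{in }Q,\\
\partial_{\bf n}u=\partial_{\bf n}w=0\qquad&\text{on }(0,T)\times\partial D,\\
u(0)=u_0\qquad&\text{in }D.\label{eq4}
\end{align}
Here $u$ is the order parameter, $w$ the chemical potential and $W$ a cylindrical Wiener process. The derivative of the double-well potential is split into a monotone part $\beta=\partial j$ and a Lipschitz part $\pi$.

Polynomial potentials were treated in \cite{EM,DD}. For the quartic one, a regularity theory in critical spaces has recently been obtained in \cite{BCGKW}. Potentials with bounded domain have been studied by means of reflection measures \cite{DZam,DG}, or with noise vanishing at the pure phases \cite{S3,DGS}.

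For a general everywhere defined $\beta$ the reference result is due to Scarpa \cite{S1}. Under a symmetry condition on $j$ and moment conditions on the mean values of the data, he proved that there is a unique solution with $\xi,w\in L^1(Q)$. He obtained $\nabla w\in L^2(Q)$ under additional hypotheses: $\beta$ is locally Lipschitz, and either $\beta'(r)\lesssim1+r^2$, or $\beta'\lesssim1+j$ and the noise takes values in $H^s(D)$ with $s>N/2$. Conditions of the same kind appear in the later papers \cite{S2,S3}. They allow at most first-order exponential growth. For faster growth we know of no result giving boundedness of $u$, or the regularity of $w$.

This note has three contributions. First, we upgrade the well-posedness theorem of \cite{S1} from integrable to \emph{bounded} $\xi$ at positive times, and remove the symmetry and moment conditions. The graph may be multivalued and may grow arbitrarily fast. We ask that it does not increase too abruptly, and that $g$ and $B$ are bounded in time. Secondly, we prove the regularity of $w$ under the condition $\beta'\lesssim1+\beta^2$, for $H^1$-valued noise. Thirdly, we show that the statement one would hope for, namely the regularity of $w$ for \emph{every} smooth $\beta$, is false, and that $2$ is exactly the critical exponent.

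The main idea in the first result is the following. If $\xi$ is bounded in $L^p(D)$ by $m$, the equation becomes the gradient flow of a convex functional which is H\"older continuous in time, with constant of order $m$. Such a flow stays close to its resolvents, and this returns a bound on $\xi$ which is sublinear in $m$.

Section~\ref{main} contains the setting and the statements. Section~\ref{wp} deals with well-posedness, and Section~\ref{reg} with the chemical potential. The counterexamples are built in Section~\ref{opt}.

\section{Assumptions and main results}\label{main}

\subsection{Notation, setting and assumptions}

We work on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),\P)$ with the usual conditions, and $W$ is cylindrical on a separable Hilbert space $U$. Hilbert-Schmidt operators are denoted by $\cL_2$, and stochastic integrals by $B\cdot W$. We write $\norm\cdot_p$ for the norm of $L^p(D)$, and $\norm\cdot$, $(\cdot,\cdot)$ for the norm and scalar product of $H:=L^2(D)$. With $\Delta$ the Neumann Laplacian, we set
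\[
V_\rho:=D\big((I-\Delta)^{\rho/2}\big),\qquad V_{-\rho}:=V_\rho^*,\qquad\rho\ge0.
\]
The mean of $y$ is $y_D$, and $\cN$ is the inverse of $-\Delta$ on elements with null mean. The space $\cH:=\{y\in V_{-1}:y_D=0\}$ is a Hilbert space with norm $\norm y_*:=\norm{\nabla\cN y}$. For $\mu\in V_1$ and $y\in V_1\cap\cH$,
\begin{equation}\label{dual}
(-\Delta\mu,y)_*=(\mu,y),\qquad\norm{\Delta\mu}_*=\norm{\nabla\mu},\qquad\norm y^2\le\norm{\nabla y}\norm y_*.
\end{equation}

Throughout, $j:\R\to[0,\infty)$ is convex with $j(0)=0$, $\beta=\partial j$, $j^*$ is the convex conjugate, and $\pi:\R\to\R$ is Lipschitz. The energy is
\[
\cE(y):=\frac12\norm{\nabla y}^2+\int_Dj(y),
\]
with $\cE(y)=+\infty$ if $y\notin V_1$. The datum $u_0$ is $\mathscr F_0$-measurable with values in $H$. The processes $g$ and $B$ are progressively measurable, with paths in $L^2(0,T;H)$ and $L^2(0,T;\cL_2(U,H))$.

For $\kappa\ge0$, we say that $\beta$ satisfies $(G_\kappa)$ if there are $A\ge2$ and $c>0$ such that
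\begin{equation}\tag{$G_\kappa$}
\zeta\in\beta(r),\quad\zeta'\in\beta(r'),\quad|\zeta'|\ge A(1+|\zeta|)\qquad\Longrightarrow\qquad|r'-r|\ge c\,(1+|\zeta|)^{-\kappa}.
\end{equation}

\begin{rmk}\label{examples}
Polynomials, exponentials and multivalued staircases such as the graph of the integer part satisfy $(G_0)$. A locally Lipschitz $\beta$ with $\beta'\le R(1+|\beta|^{1+\kappa})$ satisfies $(G_\kappa)$, so iterated exponentials satisfy it for all $\kappa>0$.

In fact there is no restriction on growth. Given any $\beta$ and $\eps>0$, put
\[
\tilde\beta:=(\beta^{-1}+\eps\gamma)^{-1},\qquad\gamma(\zeta):=\operatorname{sign}(\zeta)\Big(1-\frac1{\log(e+|\zeta|)}\Big).
\]
Then $\beta(r-\eps)\le\tilde\beta(r)\le\beta(r+\eps)$ and $\tilde\beta'\le\eps^{-1}(e+|\tilde\beta|)\log^2(e+|\tilde\beta|)$. Both positive results below apply to $\tilde\beta$.
\end{rmk}

\subsection{Concept of solution and main results}

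We use the pathwise form of the definition in \cite{S1}.

\begin{defin}[Solution]
A solution to \eqref{eq1}--\eqref{eq4} is an adapted process $u$ such that, for almost every $\omega$,
\[
u\in C([0,T];V_{-1})\cap L^\infty(0,T;H)\cap L^2(0,T;V_2),
\]
and there is $\xi\in L^1(Q)$ with $\xi\in\beta(u)$ a.e., $j(u)+j^*(\xi)\in L^1(Q)$, and
\begin{equation}\label{weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\!\!\int_Dw\Delta\varphi+(B\cdot W(t),\varphi)\qquad\forall\,\varphi\in V_4,\ t\in[0,T],
\end{equation}
where $w:=-\Delta u+\xi+\pi(u)+g$.
\end{defin}

Note that $u$ determines $\xi-\xi_D$. By \cite[Thm.~2.7]{S1}, a solution exists under the following assumptions: the norms of $u_0,g,B$ in the above spaces are in $L^2(\Omega)$; $j(k(u_0)_D)\in L^1(\Omega)$ and $j(k(B\cdot W)_D)\in L^1(\Omega\times(0,T))$ for all $k>0$; and
\begin{equation}\label{sym}
\limsup_{|r|\to\infty}j(r)/j(-r)<\infty.
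\end{equation}
None of these is required in our first result.

\begin{thm}[Well-posedness of bounded solutions]\label{thm1}
Let $\beta$ satisfy $(G_\kappa)$, and let $g\in L^\infty(0,T;V_s)$ and $B\in L^\infty(0,T;\cL_2(U,V_s))$ almost surely, where
\begin{equation}\label{range}
N=2,\quad s=0,\quad\kappa<1,\qquad\text{or}\qquad N=3,\quad s\in[0,\tfrac12],\quad\kappa<\frac{1+6s}{3+2s}.
\end{equation}
Then there is a unique solution such that, almost surely,
\[
u\in C((0,T];V_\rho)\qquad\forall\,\rho<2.
\]
In particular $u$ is continuous on $(0,T]\times\overline D$, and $\xi\in L^\infty((\tau,T)\times D)$ for all $\tau>0$. Moreover, with $p:=6/(3+2s)$, there is a non-random $\theta<1/2$ such that
\begin{equation}\label{layer}
\sup_{t\in[0,T]}\cE(u(t))+\operatorname*{ess\,sup}_{t\in(0,T)}t^\theta\norm{\xi(t)}_p<\infty\qquad\text{a.s.\ on }\{\cE(u_0)<\infty\}.
\end{equation}
\end{thm}

For $N=3$ the range is thus $\kappa<1/3$ with $L^2$-valued noise, and $\kappa<1$ with $H^{1/2}$-valued noise.

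\begin{thm}[Regularity]\label{thm2}
Let $\beta$ be locally Lipschitz and suppose that, for some $R>0$ and $q\in[1,2]$,
\begin{equation}\label{Hq}
\beta'(r)\le R\big(1+r^4+|\beta(r)|^q\big)\qquad\text{for a.e.\ }r\in\R.
\end{equation}
Assume that $Z:=\cE(u_0)+\norm g^2_{L^2(0,T;V_1)}<\infty$ and $B\in L^\infty(0,T;\cL_2(U,V_1))$ almost surely. Then there is a unique solution such that
\[
Y:=\sup_{t\in[0,T]}\cE(u(t))+\int_0^T\big(\norm w_{V_1}^2+\norm\xi_6^2\big)<\infty\qquad\text{a.s.}
\]
It has paths in $C([0,T];H)$, and $u-B\cdot W\in H^1(0,T;V_{-1})$ with
\[
\langle\partial_t(u-B\cdot W),\varphi\rangle+(\nabla w,\nabla\varphi)=0\qquad\forall\,\varphi\in V_1.
\]
Suppose further that $q<2$, that $B$ takes values with null mean, that $|(u_0)_D|$ and $\norm B_{\cL_2(U,V_1)}$ are bounded by a non-random constant, and that $Z$ has finite moments of all orders. Then $Y$ has finite moments of all orders.
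\end{thm}

\begin{thm}[Optimality]\label{thm3}
Let $B_0\in\cL_2(U,H)$ be any fixed nonzero operator whose values have null mean. There is a smooth, odd, nondecreasing $\beta:\R\to\R$ with
\begin{equation}\label{loglog}
\beta'\le R(1+\beta^2)\log^2(2+|\beta|)
\end{equation}
for which the following hold.
\begin{itemize}
\item[(i)] For $B=B_0$, $g=0$ and a non-random $u_0$ with $\cE(u_0)<\infty$, the unique solution almost surely satisfies
\[
\nabla w\notin L^2(0,\delta;H^{-k}(D)),\qquad\xi\notin L^2(0,\delta;L^1(D))\qquad\forall\,\delta\in(0,T],\ k\in\mathbb N.
\]
\item[(ii)] For $B=1_{(t_0,T]}B_0$ and suitable non-random $t_0\in(0,T)$, $u_0\in V_2$ and $g\in L^2(0,T;V_1)$, the same failure occurs on every interval $(t_0,t_0+\delta)$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(iii)] For $\pi=g=0$ and $B=0$, there are a smooth odd $\beta$ satisfying $(G_1)$ and a $u_0$ of finite energy such that \eqref{layer} fails for every $\theta<1/2$.
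\end{itemize}
\end{thm}

\begin{rmk}
Since $j(r)\le r\beta(r)\le r^4+|\beta(r)|^{4/3}$, each hypothesis on $\beta$ in \cite[Thm.~2.12]{S1} implies \eqref{Hq} with $q=4/3$. That theorem allows some $B$ which are unbounded in time, while ours does not. By (ii) with a smooth $B_0$, it becomes false if its bound on $\beta'$ is deleted.
\end{rmk}

\begin{rmk}
By Theorem~\ref{thm3} and Remark~\ref{examples}, the range $q\le2$ in Theorem~\ref{thm2} and the range $\kappa<1$ for \eqref{layer} are exact, endpoints included. We do not claim that \eqref{range} is optimal when $N=3$ and $s<1/2$. Nor do we know whether boundedness at positive times, taken alone, can fail for $\kappa\ge1$.
\end{rmk}

\begin{rmk}[Multiplicative noise]
If \eqref{sym} holds, there is at most one solution by Lemma~\ref{uniq} below, so our theorems describe the solution of \cite{S1}. The same is true for the solution with multiplicative noise given by \cite[Thm.~2.9]{S1}, since it solves \eqref{eq1}--\eqref{eq4} with the adapted coefficient $B(t,u(t))$. For instance, this coefficient is admissible in Theorem~\ref{thm1} with $s=0$ whenever $\norm{B(t,y)}_{\cL_2(U,H)}\le C(1+\norm y)$.
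\end{rmk}

\section{Well-posedness of bounded solutions}\label{wp}

This section proves Theorem~\ref{thm1}. Its first three subsections are also used for Theorem~\ref{thm2}.

\subsection{Uniqueness}

The second case of the next lemma is from \cite{S1}. We include the short argument.

\begin{lem}\label{uniq}
Two solutions $u_1,u_2$ with the same data coincide if $\xi_1,\xi_2\in L^2((\tau,T)\times D)$ for all $\tau>0$, or if \eqref{sym} holds. This is true path by path, and only requires $u_i\in C([0,T];V_{-1})\cap L^2(0,T;V_1)$ as regularity of $u_i$.
\end{lem}

\begin{proof}
Let $y:=u_1-u_2$, $\zeta:=\xi_1-\xi_2$ and $P_\delta:=e^{\delta\Delta}$. Then $y_D=0$. Apply $P_\delta$ to the equation for $y$ and test by $\cN P_\delta y$. For $0<\tau<t$,
\[
\frac12\norm{P_\delta y(t)}_*^2+\int_\tau^t\norm{\nabla P_\delta y}^2+\int_\tau^t(P_\delta\zeta,P_\delta y)\le\frac12\norm{y(\tau)}_*^2+C\int_\tau^t\norm y^2.
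\]
As $\delta\to0$, the third term tends to $\int_\tau^t\!\int_D\zeta y\ge0$. This is clear in the first case. In the second it follows from Vitali's theorem, because the Young and Jensen inequalities give
\[
|P_\delta\xi_i\,P_\delta u_k|\le P_\delta\big(j^*(\xi_i)+j(u_k)+j(-u_k)\big),
\]
and the right-hand side converges in $L^1(Q)$. Now let $\tau\to0$ and use \eqref{dual} and the Gronwall lemma.
\end{proof}

\subsection{The approximated problem}\label{approx}

For $\lambda\in(0,1]$, let $\beta_\lambda$ and $j_\lambda$ be the Yosida and Moreau regularizations, and let $\cE_\lambda$ be the energy built with $j_\lambda$. Recall that $j_\lambda\le j$, that $j_\lambda^*\ge j^*$, and that $\zeta=\beta_\lambda(r)$ if and only if $\zeta\in\beta(r-\lambda\zeta)$. The map $r\mapsto r-\lambda\beta_\lambda(r)$ is $1$-Lipschitz and vanishes at $0$. Hence $(G_\kappa)$ and \eqref{Hq} pass from $\beta$ to $\beta_\lambda$ with the same constants.

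By the variational theory (see \cite{LR} and \cite[\S3.1]{S1}), the problem with $\beta_\lambda$ in place of $\beta$ has a unique solution $u_\lambda$ with paths in $C([0,T];H)\cap L^2(0,T;V_2)$. We set $\xi_\lambda:=\beta_\lambda(u_\lambda)$ and
\[
S_\lambda:=1+\sup_{[0,T]}\norm{u_\lambda}^2+\int_0^T\norm{u_\lambda}_{V_2}^2.
\]
Suppose that the norms of the data have moments of all orders. Since $(\xi_\lambda,-\Delta u_\lambda)\ge0$, It\^o's formula for $\norm{u_\lambda}^2$ and the Burkholder-Davis-Gundy and Gronwall inequalities give, as in \cite[\S3.2]{S1},
\begin{equation}\label{S}
\sup_\lambda\mathbb E\,S_\lambda^k<\infty\qquad\forall\,k\ge1.
\end{equation}
General data are handled by localization: one sets $u_0$ to zero if its norm exceeds $n$, and switches off $g$ and $B$ when their norms exceed $n$. This changes neither the data nor $u_\lambda$ on events, independent of $\lambda$, whose probability tends to one. In particular, $(S_\lambda)$ is always bounded in probability.

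\subsection{Two elliptic estimates}

Let $\nu\in[2,\infty)$ be such that $V_1\embed L^\nu(D)$. The bound on the mean in the next lemma is the classical one of \cite{KNP}.

\begin{lem}\label{ell}
If $y\in V_2$ and $\mu:=-\Delta y+\beta_\lambda(y)\in V_1$, then
\[
\norm{\beta_\lambda(y)}_\nu+\norm\mu_{V_1}\le C\big(j(y_D+1)+j(y_D-1)+(1+\norm{y-y_D}_*)\norm{\nabla\mu}\big),
\]
where $C$ depends only on $D$ and $\nu$.
\end{lem}

\begin{proof}
Testing by $|\beta_\lambda(y)|^{\nu-2}\beta_\lambda(y)$ gives $\norm{\beta_\lambda(y)}_\nu\le\norm\mu_\nu$. It remains to bound $\mu_D=(\beta_\lambda(y))_D$. By convexity, $\beta_\lambda(y)(r-y)\le j(r)$ for all $r$. Taking $r=y_D\pm1$,
\[
|\beta_\lambda(y)|\le\beta_\lambda(y)(y-y_D)+j(y_D+1)+j(y_D-1).
\]
Finally, $(\beta_\lambda(y),y-y_D)\le(\mu,y-y_D)\le\norm{\nabla\mu}\norm{y-y_D}_*$.
\end{proof}

The following lemma is the only place where $(G_\kappa)$ is used. For $\alpha\in(0,1)$, put
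\begin{equation}\label{ab}
a:=2\alpha+(1-\alpha)(1-\kappa),\qquad b:=1-\alpha+\frac{2\alpha}\nu.
\end{equation}

\begin{lem}\label{static}
Assume $(G_\kappa)$ with $\kappa<1$. Let $M\ge1$, and let $u\in V_1$ satisfy $|u_D|+\norm{u-u_D}_*\le K$ and
\begin{equation}\label{almost}
\cE_\lambda(u)\le\cE_\lambda(u+y)+\frac{\norm y_*^2}{2h}+Mh^\alpha\qquad\forall\,y\in V_1\cap\cH,\ h\in(0,1].
\end{equation}
Then, for $1\le\bar p<a/b$, we have $\norm{\beta_\lambda(u)}_{\bar p}\le CM^{1/a}$, with $C$ independent of $\lambda$, $M$ and $u$.
\end{lem}

\begin{proof}
Fix $h>0$ with $Mh^{1+\alpha}\le1$, so that $h\le1$. Let $y$ minimize the right-hand side of \eqref{almost} and put $u_h:=u+y$. Then $u_h\in V_2$ and
\[
\mu_h:=-\Delta u_h+\beta_\lambda(u_h)=h^{-1}\cN(u-u_h)+\text{constant}.
\]
In particular $\norm{u-u_h}_*=h\norm{\nabla\mu_h}$. Define $\mathcal B:=\int_{u_h}^u(\beta_\lambda(r)-\beta_\lambda(u_h))\,dr\ge0$. We have
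\[
\cE_\lambda(u)-\cE_\lambda(u_h)=h\norm{\nabla\mu_h}^2+\frac12\norm{\nabla(u-u_h)}^2+\int_D\mathcal B,
\]
so \eqref{almost} gives
\begin{equation}\label{breg}
\frac h2\norm{\nabla\mu_h}^2+\int_D\mathcal B\le Mh^\alpha.
\end{equation}
Thus $\norm{u-u_h}_*^2\le2$, and Lemma~\ref{ell} yields $\norm{\beta_\lambda(u_h)}_\nu^2\le CMh^{\alpha-1}$.

Let $\Lambda\ge1$, and consider a point of $D$ where $|\beta_\lambda(u_h)|\le\Lambda$ and $|\beta_\lambda(u)|\ge3A\Lambda$. There is $r$ between $u_h$ and $u$ with $\beta_\lambda(r)=2\Lambda\operatorname{sign}\beta_\lambda(u)$. By $(G_\kappa)$,
\[
\mathcal B\ge\Lambda|u-r|\ge c\,3^{-\kappa}\Lambda^{1-\kappa}.
\]
Chebyshev's inequality and \eqref{breg} now imply
\[
\big|\{|\beta_\lambda(u)|\ge3A\Lambda\}\big|\le C\big(X_1^{\nu/2}+X_2\big),\qquad X_1:=\Lambda^{-2}Mh^{\alpha-1},\quad X_2:=\Lambda^{\kappa-1}Mh^\alpha.
\]
Given $\Lambda\ge M^{1/a}$, choose $h$ so that $X_1^{\nu/2}=X_2$. Since $X_1^\alpha X_2^{1-\alpha}=M\Lambda^{-a}$, we get $X_2^b=M\Lambda^{-a}\le1$. This choice is admissible, because
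\[
Mh^{1+\alpha}=X_2^2X_1^{-1}\Lambda^{-2\kappa}=X_2^{2-2/\nu}\Lambda^{-2\kappa}\le1.
\]
Therefore $|\{|\beta_\lambda(u)|\ge3A\Lambda\}|\le C(M^{1/a}/\Lambda)^{a/b}$ for all $\Lambda\ge M^{1/a}$. Integration in $\Lambda$ concludes the proof.
\end{proof}

\subsection{Gradient flows with H\"older dependence on time}

We shall derive \eqref{almost} from an abstract estimate. Its proof freezes the time dependence and iterates over scales, in the manner of Campanato \cite{Cam}.

We need the following facts from \cite[Ch.~III]{Br}. Let $\Psi$ be proper, convex and lower semicontinuous on $\cH$. The solution of $-y'\in\partial\Psi(y)$ starting in the domain of $\Psi$ is of class $H^1$ and satisfies $\frac d{dt}\Psi(y)=-\norm{y'}_*^2$. At every later time it has a right derivative $y'_+\in-\partial\Psi(y)$, whose norm is nonincreasing.

\begin{lem}\label{flow}
Let $\alpha\in(0,1)$, $M>0$ and $I=[t_0,t_1]$. Let $\Phi_t:\cH\to[0,\infty]$, $t\in I$, be proper, convex and lower semicontinuous, with
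\[
\Phi_t\le\Phi_\tau+M|t-\tau|^\alpha\qquad\forall\,t,\tau\in I.
\]
Let $v\in H^1(I;\cH)$ satisfy $f-v'\in\partial\Phi_t(v)$ a.e., where $|I|^{1-\alpha}\norm f^2_{L^\infty(I;\cH)}\le M$. Suppose that $\phi(t):=\Phi_t(v(t))$ is finite and continuous, and set
\[
d(t,h):=\phi(t)-\inf_{x\in\cH}\Big\{\Phi_t(x)+\frac{\norm{x-v(t)}_*^2}{2h}\Big\}.
\]
Then, with $C$ depending only on $\alpha$,
\begin{align}
\phi(t)&\le\phi(\tau)+CM(t-\tau)^\alpha&&\text{for }t_0\le\tau\le t\le t_1,\label{flowa}\\
d(t_1,h)&\le C\big(M+|I|^{-\alpha}\max_I\phi\big)h^\alpha&&\text{for }h>0.\label{flowb}
\end{align}
\end{lem}

\begin{proof}
For $\tau<t$ in $I$ we write $h:=t-\tau$ and $\eps:=Mh^\alpha$, so that $h\norm f_*^2\le\eps$. For $x\in\cH$ and a.e.\ $\sigma\in(\tau,t)$,
\begin{equation}\label{evi}
\frac12\frac d{d\sigma}\norm{v-x}_*^2+\phi(\sigma)\le\Phi_\tau(x)+\eps+\norm f_*\norm{v-x}_*.
\end{equation}

\emph{Step 1: proof of \eqref{flowa}.} Take $x=v(\tau)$ and bound the last term by $\eps/2+\norm{v-x}_*^2/(2h)$. Integration gives
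\begin{equation}\label{avg}
\int_\tau^te^{-(\sigma-\tau)/h}\big(\phi(\sigma)-\phi(\tau)\big)\,d\sigma\le\frac32h\eps.
\end{equation}
Fix $t$, and let $\tau$ be a minimum point of $\sigma\mapsto\phi(\sigma)+C_0M(t-\sigma)^\alpha$ on $[t_0,t]$. If $\tau<t$, then $\phi(\sigma)-\phi(\tau)\ge C_0M(h^\alpha-(t-\sigma)^\alpha)$. The left-hand side of \eqref{avg} is then at least $\frac{C_0\alpha}{e(1+\alpha)}h\eps$, which is impossible for large $C_0$. So the minimum is at $t$, and this is \eqref{flowa}.

\emph{Step 2: the frozen flow.} Let $\tau<t$ be arbitrary again, and let $y$ solve $-y'\in\partial\Phi_\tau(y)$ with $y(\tau)=v(\tau)$. Then
\[
\frac12\frac d{d\sigma}\norm{v-y}_*^2\le\Phi_\sigma(y)-\Phi_\sigma(v)+\Phi_\tau(v)-\Phi_\tau(y)+\norm f_*\norm{v-y}_*\le\frac52\eps+\frac{\norm{v-y}_*^2}{2h},
\]
so that $\norm{v-y}_*^2\le Ch\eps$ on $[\tau,t]$. For $\eta\in(0,\frac12]$, put
\[
k:=\eta h,\qquad\bar y:=y(t-k),\qquad\zeta:=-y'_+(t-k)\in\partial\Phi_\tau(\bar y).
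\]
Using $\bar y$ as a competitor in the definition of $d(\tau,h)$, we find
\begin{equation}\label{speed}
d(\tau,h)\ge\frac12\int_\tau^{t-k}\norm{y'}_*^2\ge\frac h4\norm\zeta_*^2.
\end{equation}
Also, $\norm{v-\bar y}_*\le\varrho:=C\sqrt{h\eps}+k\norm\zeta_*$ on $[t-k,t]$.

\emph{Step 3: decay.} Average \eqref{evi} with $x=\bar y$ over $(t-k,t)$ and use \eqref{flowa}. This gives
\[
\phi(t)\le\Phi_\tau(\bar y)+C\eps+\varrho^2/k.
\]
On the other hand, for all $x\in\cH$,
\[
\Phi_t(x)+\frac{\norm{x-v(t)}_*^2}{2k}\ge\Phi_\tau(\bar y)-\eps+(\zeta,x-\bar y)_*+\frac{\norm{x-v(t)}_*^2}{2k}\ge\Phi_\tau(\bar y)-\eps-\frac{3\varrho^2}{2k}.
\]
Subtracting and using \eqref{speed},
\begin{equation}\label{decay}
d(t,\eta h)\le20\eta\,d(t-h,h)+C\eta^{-1}Mh^\alpha.
\end{equation}

\emph{Step 4: iteration.} Fix $\eta$ with $20\eta\le\eta^\alpha/2$. Put $h_n:=\eta^n|I|/2$, so that $\sum_nh_n\le|I|$, and
\[
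d_n:=h_n^{-\alpha}\sup\Big\{d(t,h_n):\ t_0+\sum_{i<n}h_i\le t\le t_1\Big\}.
\]
By \eqref{decay}, $d_{n+1}\le d_n/2+CM$. Since $0\le d\le\phi$, we also have $d_0\le2|I|^{-\alpha}\max_I\phi$. This proves \eqref{flowb} for $h=h_n$. The general case follows because $d$ is nondecreasing in $h$ and bounded by $\phi$.
\end{proof}

\subsection{The first estimate}

From now on the hypotheses of Theorem~\ref{thm1} are in force. Note that $p\in[\frac32,2]$ and $V_s\embed L^{p'}(D)$. Take $\nu=6$ if $N=3$, and $\nu$ large if $N=2$. At $\alpha=1/2$, \eqref{ab} gives $a=(3-\kappa)/2$ and $b=1/2+1/\nu$. By \eqref{range}, we can therefore fix $\alpha<1/2$ and $\bar p$ such that
\[
a>1,\qquad p<\bar p<a/b.
\]
We set $\theta:=\alpha/a<\alpha$.

As in \cite{DD}, we subtract the solution of the linear problem,
\[
z(t):=(u_0)_D+\int_0^te^{-(t-\sigma)\Delta^2}\Delta g\,d\sigma+\int_0^te^{-(t-\sigma)\Delta^2}B\,dW.
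\]
After localization, analytic semigroup estimates and the factorization method \cite[Ch.~5]{DZ} show that $z\in C^\gamma([0,T];V_{s+\rho})$ a.s.\ whenever $\gamma,\rho\ge0$ and $4\gamma+\rho<2$. In particular
\begin{equation}\label{z}
z\in C^\alpha([0,T];L^{p'}(D))\cap C([0,T];V_{1+2\alpha})\cap C(\overline Q).
\end{equation}
We fix such an $\omega$. In the rest of the section, constants may depend on $\omega$ but not on $\lambda$. We omit the index $\lambda$ from $u$, $\xi$ and $v$ until the passage to the limit. The function $v:=u-z$ has null mean and solves
\begin{equation}\label{v}
v'+\Delta^2v=\Delta(\xi+\pi(u)),\qquad v(0)=u_0-(u_0)_D.
\end{equation}
Put $\phi:=\frac12\norm{\nabla v}^2+\int_Dj_\lambda(u)$ and test \eqref{v} by $\cN v$. We have
\[
\xi v=\xi u-\xi z\ge j_\lambda(u)+\tfrac12j^*(\xi)-\tfrac12j(2z),\qquad|(\pi(u),v)|\le\tfrac12\norm{\nabla v}^2+C(1+\norm v_*^2).
\]
The Gronwall lemma then gives
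\begin{equation}\label{est1}
\norm{v(t)}_*^2+\int_0^t\Big(\phi+\int_Dj^*(\xi)\Big)\le\norm{v(0)}_*^2+Ct\qquad\forall\,t\in[0,T].
\end{equation}

\subsection{The second estimate}

We claim that, if $t_0\in[0,T)$ and $\phi(t_0)\le K_0$, then
\begin{equation}\label{est2}
\phi(t)+(t-t_0)^\theta\norm{\xi(t)}_{\bar p}\le C\qquad\forall\,t\in(t_0,T],
\end{equation}
where $C$ depends on $K_0$ but not on $t_0$ or $\lambda$. To simplify the notation we take $t_0=0$. The right-hand side of \eqref{v} is in $L^2(0,T;\cH)$, so linear theory gives
\[
v\in H^1(0,T;\cH)\cap C([0,T];V_1)\cap L^2(0,T;V_3).
\]
In particular $\phi$ is continuous. Since $\beta_\lambda$ is Lipschitz and $p\le2$, the number
\[
m:=1+\sup_{t\in(0,T]}t^\theta\norm{\xi(t)}_p
\]
is finite. We shall bound it uniformly in $\lambda$.

\emph{Step 1: a gradient flow.} Let $I=[\tau,t]\subset(0,T]$ with $t\le2\tau$. For $x\in L^{p'}(D)$, define
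\[
J(x):=\sup\Big\{\int_D\big(\zeta x-j_\lambda^*(\zeta)\big):\ \norm\zeta_p\le m\tau^{-\theta}\Big\}.
\]
This functional is convex and $m\tau^{-\theta}$-Lipschitz, and $0\le J(x)\le\int_Dj_\lambda(x)$. For $\sigma\in I$ the choice $\zeta=\xi(\sigma)$ is admissible. Hence
\[
J(u(\sigma))=\int_Dj_\lambda(u(\sigma)),\qquad\xi(\sigma)\in\partial J(u(\sigma)).
\]
Set $\Phi_\sigma(y):=\frac12\norm{\nabla y}^2+J(y+z(\sigma))$ on $V_1\cap\cH$, and $\Phi_\sigma:=+\infty$ elsewhere in $\cH$. Then $\Phi_\sigma(v(\sigma))=\phi(\sigma)$. By \eqref{dual} and \eqref{v},
\[
f-v'\in\partial\Phi_\sigma(v),\qquad f:=\Delta\pi(u),\qquad\norm f_*^2\le C(1+\phi).
\]
In view of \eqref{z}, Lemma~\ref{flow} applies with
\[
M=C\Big(m\tau^{-\theta}+(t-\tau)^{1-\alpha}\big(1+\max_I\phi\big)\Big).
\]

\emph{Step 2: the energy.} By \eqref{flowa},
\[
\phi(t)\le\phi(\tau)+Cm\tau^{\alpha-\theta}+C(t-\tau)\big(1+\max_{[0,t]}\phi\big).
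\]
Given arbitrary $0\le\tau<t\le T$, cut $[\tau,t]$ at the points $2^{-n}t$ and add these inequalities. As $\theta<\alpha$, we obtain
\[
\phi(t)\le\phi(\tau)+Cm+C_1(t-\tau)\big(1+\max_{[0,t]}\phi\big).
\]
Proceeding in steps of length $1/(2C_1)$, we conclude that
\begin{equation}\label{phim}
\max_{[0,T]}\phi\le Cm.
\end{equation}
Now \eqref{flowb} on $I=[t/2,t]$ gives $d(t,h)\le Cmt^{-\alpha}h^\alpha$.

\emph{Step 3: from $v$ to $u$.} All functions are evaluated at time $t$. Let $y\in V_1\cap\cH$, and use $v+y/2$ as a competitor in $d(t,h)$. Since $2J(u+y/2)\le\int_D(j_\lambda(u)+j_\lambda(u+y))$, we find
\[
\int_Dj_\lambda(u)\le\int_Dj_\lambda(u+y)+(\nabla v,\nabla y)+\frac14\norm{\nabla y}^2+\frac{\norm y_*^2}{4h}+2d(t,h).
\]
Equivalently,
\[
\cE_\lambda(u)\le\cE_\lambda(u+y)-(\nabla z,\nabla y)-\frac14\norm{\nabla y}^2+\frac{\norm y_*^2}{4h}+2d(t,h).
\]
Every eigenvalue $\ell>0$ of $-\Delta$ satisfies $\ell^2/(\ell+(h\ell)^{-1})\le h^\alpha\ell^{1+2\alpha}$. Expanding in eigenfunctions and using the Young inequality,
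\[
|(\nabla z,\nabla y)|\le\frac14\norm{\nabla y}^2+\frac{\norm y_*^2}{4h}+h^\alpha\norm z_{V_{1+2\alpha}}^2.
\]
Thus $u(t)$ satisfies \eqref{almost} with $M=Cmt^{-\alpha}\ge1$.

\emph{Step 4: conclusion.} By \eqref{est1} and Lemma~\ref{static},
\[
\norm{\xi(t)}_{\bar p}\le Cm^{1/a}t^{-\theta}\qquad\forall\,t\in(0,T].
\]
Hence $m\le1+Cm^{1/a}$. Since $a>1$, we get $m\le C$. Together with \eqref{phim}, this proves \eqref{est2}.

\subsection{The passage to the limit}

Let $\tau\in(0,T/2)$. By \eqref{est1}, for each $\lambda$ there is $t_0\in(0,\tau/2)$ with $\phi(t_0)\le C/\tau$. Since $\bar p>N/2$, there is $\rho_0\in[0,2-N/2)$ with $L^{\bar p}(D)\embed V_{-\rho_0}$. So \eqref{est2} bounds $\xi_\lambda+\pi(u_\lambda)$ in $L^\infty(\tau,T;V_{-\rho_0})$. Duhamel's formula for \eqref{v} then bounds $v_\lambda$ in $C^\gamma([2\tau,T];V_\rho)$ for some $\gamma>0$ and $\rho>N/2$.

As $j$ is finite everywhere, $j^*$ is superlinear. By \eqref{est1} and the Ascoli and Dunford-Pettis theorems, every sequence $\lambda\to0$ has a subsequence along which
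\begin{gather*}
u_\lambda\to u\quad\text{locally uniformly on }(0,T]\times\overline D\text{ and weakly in }L^2(0,T;V_1),\\
\xi_\lambda\rightharpoonup\xi\quad\text{in }L^1(Q).
\end{gather*}
The limit satisfies \eqref{weak}, and $j(u)+j^*(\xi)\in L^1(Q)$ by lower semicontinuity. On $(\tau,T)\times D$ the functions $\xi_\lambda\in\beta(u_\lambda-\lambda\xi_\lambda)$ are uniformly bounded, so $\xi\in\beta(u)$ by maximal monotonicity.

By \eqref{weak} and \eqref{est1}, $v:=u-z$ is weakly continuous in $\cH$ at $t=0$, and $\limsup_{t\to0}\norm{v(t)}_*\le\norm{v(0)}_*$. Hence $u\in C([0,T];V_{-1})$. By Lemma~\ref{uniq}, $u$ does not depend on the subsequence. The whole family therefore converges almost surely, and $u$ is adapted. Since $(S_\lambda)$ is bounded in probability, Fatou's lemma gives $u\in L^\infty(0,T;H)\cap L^2(0,T;V_2)$ a.s.

Finally, $\xi+\pi(u)$ is bounded on each $(\tau,T)\times D$, so Duhamel's formula gives $u\in C((0,T];V_\rho)$ for all $\rho<2$. If $\cE(u_0)<\infty$, then \eqref{est2} holds with $t_0=0$ and yields \eqref{layer}. This proves Theorem~\ref{thm1}.

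\section{Regularity}\label{reg}

We prove Theorem~\ref{thm2}. In \cite{S1,S2} the It\^o correction is bounded by the energy. We absorb it in the dissipation instead, as is customary for finite-dimensional gradient diffusions. At the endpoint $q=2$, the necessary smallness comes from the measure of the set where $|u|$ is large.

By localization, we may suppose that $|(u_0)_D|$ and $\norm B_{\cL_2(U,V_1)}$ are bounded by a constant and that $Z$ has all moments. Then \eqref{S} holds. In this section constants are non-random and independent of $\lambda$.

\subsection{The energy inequality}

Since $\xi_\lambda+\pi(u_\lambda)+g\in L^2(\Omega\times(0,T);V_1)$, the linear theory in the triple $(V_3,V_1,V_{-1})$ gives $u_\lambda\in L^2(\Omega;C([0,T];V_1)\cap L^2(0,T;V_3))$. Put
\[
\mu_\lambda:=-\Delta u_\lambda+\xi_\lambda,\qquad w_\lambda:=\mu_\lambda+\pi(u_\lambda)+g,\qquad\Sigma:=\sum_k|Be_k|^2,
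\]
where $(e_k)$ is an orthonormal basis of $U$. Note that $\norm\Sigma_3\le\sum_k\norm{Be_k}_6^2\le C$.

It\^o's formula holds for $\frac12\norm{\nabla u_\lambda}^2$ by the variational theory. It also holds for $\int_DF(u_\lambda)$ if $F\in C^2(\R)$ and $F''$ is bounded: apply the scalar formula to $F(P_\delta u_\lambda(t,x))$, integrate over $D$, and let $\delta\to0$. We take $F=F_n$, the mollification of $j_\lambda$ at scale $1/n\le\lambda$. By \eqref{Hq},
\[
F_n''(r)\le C(1+r^4+|\beta_\lambda(r)|^q).
\]
Moreover $F_n'(u_\lambda)\to\xi_\lambda$ uniformly, and weakly in $L^2(0,T;V_1)$. In the limit we obtain
\[
\cE_\lambda(u_\lambda(t))+\int_0^t(\nabla\mu_\lambda,\nabla w_\lambda)\le\cE(u_0)+C+C\int_0^t\!\!\int_D(1+u_\lambda^4+|\xi_\lambda|^q)\Sigma+\mathcal M_\lambda(t),
\]
where $\mathcal M_\lambda:=\int_0^\cdot(\mu_\lambda,B\,dW)$. Now use the H\"older and Young inequalities, together with $\norm y_6^4\le C\norm y^2\norm y_{V_2}^2$. This gives
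\begin{equation}\label{energy}
\cE_\lambda(u_\lambda(t))+\frac12\int_0^t\norm{\nabla\mu_\lambda}^2\le C(Z+S_\lambda^2)+C_2\int_0^t\norm{\xi_\lambda}_3^q+\mathcal M_\lambda(t).
\end{equation}

\subsection{Uniform estimates}

Let $Y_\lambda$ be defined as $Y$, with $\cE_\lambda,u_\lambda,w_\lambda,\xi_\lambda$. We first show that $(Y_\lambda)$ is bounded in probability. For this we may take $q=2$. Let $\tau_L:=\inf\{t:\norm{u_\lambda(t)}>L\}\wedge T$. For a.e.\ $t<\tau_L$, Lemma~\ref{ell} gives
\begin{equation}\label{stop}
\norm{\xi_\lambda}_6+\norm{\mu_\lambda}_{V_1}\le C_L(1+\norm{\nabla\mu_\lambda}).
\end{equation}
Since $|\{|u_\lambda|>K\}|\le L^2/K^2$ for every $K>0$, it follows that
\[
\norm{\xi_\lambda}_3\le|D|^{1/3}\max_{[-K,K]}|\beta|+C_L(L/K)^{1/3}(1+\norm{\nabla\mu_\lambda}).
\]
For $K$ large in terms of $L$, we get $C_2\norm{\xi_\lambda}_3^2\le\frac14\norm{\nabla\mu_\lambda}^2+C_L$. By \eqref{stop}, the quadratic variation of $\mathcal M_\lambda$ at $\tau_L$ is at most $C_L\int_0^{\tau_L}(1+\norm{\nabla\mu_\lambda}^2)$. The Burkholder-Davis-Gundy and Young inequalities turn \eqref{energy} into
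\[
\mathbb E\Big[\sup_{t\le\tau_L}\cE_\lambda(u_\lambda(t))+\int_0^{\tau_L}\norm{\nabla\mu_\lambda}^2\Big]\le C_L.
\]
By \eqref{S}, $\P(\tau_L<T)\le C/L^2$. With \eqref{stop}, this shows that $(Y_\lambda)$ is bounded in probability.

Under the additional hypotheses of the theorem, $(u_\lambda)_D=(u_0)_D$. So \eqref{stop} holds on $(0,T)$ with $CS_\lambda^{1/2}$ in place of $C_L$. As $q<2$,
\[
C_2\norm{\xi_\lambda}_3^q\le\tfrac14\norm{\nabla\mu_\lambda}^2+CS_\lambda^{q/(2-q)}.
\]
Since $B$ has null mean, the quadratic variation of $\mathcal M_\lambda$ is at most $C\int_0^\cdot\norm{\nabla\mu_\lambda}^2$. Stop when this integral reaches $n$, raise \eqref{energy} to the power $k$, apply the same inequalities and let $n\to\infty$. Using \eqref{S}, we get $\sup_\lambda\mathbb E\,Y_\lambda^k<\infty$ for every $k$.

\subsection{Conclusion of the proof}

By monotonicity, $(\xi_\lambda-\xi_{\lambda'})(u_\lambda-u_{\lambda'})\ge-(\lambda+\lambda')(\xi_\lambda^2+\xi_{\lambda'}^2)$. Test the difference of the two equations by $\cN(u_\lambda-u_{\lambda'})$. By \eqref{dual} and the Gronwall lemma,
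\[
\sup_{[0,T]}\norm{u_\lambda-u_{\lambda'}}_*^2+\int_0^T\norm{\nabla(u_\lambda-u_{\lambda'})}^2\le C(\lambda+\lambda')(Y_\lambda+Y_{\lambda'}).
\]
Hence $u_\lambda$ converges to an adapted process $u$ in $C([0,T];V_{-1})\cap L^2(0,T;V_1)$, in probability, and almost surely along a sequence $\lambda_n$.

By Fatou's lemma, $\liminf_n(Y_{\lambda_n}+S_{\lambda_n})<\infty$ a.s. For such $\omega$, take weak limits along a subsequence realizing this lower limit. Maximal monotonicity identifies the limit of $\xi_{\lambda_n}$ in $L^2(Q)$ with $\xi=\beta(u)$, and $j(u)+j^*(\xi)=\xi u\in L^1(Q)$. Thus $u$ is a solution, and $Y\le\liminf_n(Y_{\lambda_n}+S_{\lambda_n})$. This gives both assertions on $Y$. Continuity in $H$ follows by interpolation, the variational formulation from \eqref{weak}, and uniqueness from Lemma~\ref{uniq}.

\section{Optimality}\label{opt}

We prove Theorem~\ref{thm3}. The graph will have a steep wall just below each positive integer, and the initial datum a small plateau on top of each wall. The noise pushes a plateau upwards by more than any fixed multiple of $\sqrt t$, and a drift which is square integrable in time cannot compensate for this. In all the examples $j$ is even and the noise has null mean, so a solution exists by \cite[Thm.~2.7]{S1} and is unique by Lemma~\ref{uniq}.

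\subsection{The potential}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-e^{-2}]$ and $\chi=1$ on $[-e^{-3},\infty)$. Define
\[
\psi(r):=\frac{\chi(r)}{|r|\log^2|r|}\quad\text{for }-e^{-2}<r<0,\qquad\psi(r):=0\quad\text{for }r\le-e^{-2}.
\]
Then $\psi$ is smooth, nondecreasing and integrable on $(-\infty,0)$. It tends to $+\infty$ at $0$ and satisfies \eqref{loglog}.

For $\Lambda\ge1$, take a smooth $T_\Lambda$ with $0\le T_\Lambda'\le1$, equal to the identity on $[0,\Lambda]$ and constant on $[2\Lambda,\infty)$. Let $\psi_\Lambda:=T_\Lambda\circ\psi$, extended to $r\ge0$ by its constant value near $0$. This value lies in $[\Lambda,2\Lambda]$. Where $\psi_\Lambda'\ne0$ we have $\psi\le2\psi_\Lambda$, so $\psi_\Lambda$ satisfies \eqref{loglog} uniformly in $\Lambda$. Given numbers $\Lambda_n\ge1$, set
\begin{equation}\label{beta}
\beta(r):=\sum_{n\ge1}\psi_{\Lambda_n}(r-n)\quad\text{for }r\ge0,\qquad\beta(-r):=-\beta(r).
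\end{equation}
The derivatives of the summands have disjoint supports. Hence $\beta$ is smooth and satisfies \eqref{loglog}. Moreover,
\begin{equation}\label{walls}
j(r)\ge\Lambda_n(r-n)^+,\qquad j(n)\le J_n:=2n\sum_{i<n}\Lambda_i+\int_{-\infty}^0\psi.
\end{equation}
The key point is that $J_n$ does not depend on $\Lambda_n$.

\subsection{Proof of (i)}

Choose $e_0\in U$ with $B_0e_0\ne0$. Take disjoint balls $O_n\subset D$ whose centres $x_n$ lie in the essential support of $B_0e_0$. We proceed by induction, supposing that $\Lambda_1,\dots,\Lambda_{n-1}$ have been chosen.

Points have zero $H^1$-capacity when $N\ge2$. So there is $\chi_n\in C_c^\infty(O_n;[0,1])$, equal to $1$ near $x_n$, with
\[
n^2\norm{\chi_n}_{V_1}^2+J_n|\operatorname{supp}\chi_n|\le2^{-n}.
\]
Since $B_0e_0$ does not vanish identically near $x_n$, there is a smooth probability density $\varphi_n$, supported in $\{\chi_n=1\}$, with $(B_0e_0,\varphi_n)\ne0$. Then $W_n:=(B_0\cdot W,\varphi_n)$ is a nonzero multiple of a Brownian motion. Put
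\[
c_n:=\sqrt n\,\norm{\nabla\varphi_n}_{H^n(D)},\qquad\Theta_n:=\int_0^{T/n}\big(W_n(t)-c_n\sqrt t\big)^+dt.
\]
By the law of the iterated logarithm, $\Theta_n>0$ a.s. We can therefore choose $\Lambda_n$ so large that
\begin{equation}\label{choice}
\P\big(\Theta_n\le n\norm{\varphi_n}_\infty/\Lambda_n\big)\le1/n.
\end{equation}
This defines $\beta$. The datum $u_0:=\sum_nn\chi_n$ has finite energy by \eqref{walls}.

Let $u$ be the corresponding solution, and consider the increasing sequence of events
\[
E_n:=\Big\{\int_0^{T/n}\Big(\norm{\nabla w}_{H^{-n}(D)}^2+\int_Dj(u)\Big)\,dt\le n\Big\}.
\]
On $E_n$, \eqref{weak} and the Cauchy-Schwarz inequality give $(u(t)-n,\varphi_n)\ge W_n(t)-c_n\sqrt t$ for $t\le T/n$. By \eqref{walls},
\[
\Theta_n\le\norm{\varphi_n}_\infty\int_0^{T/n}\!\!\int_D(u-n)^+\le n\norm{\varphi_n}_\infty/\Lambda_n\qquad\text{on }E_n.
\]
So $\P(E_n)\le1/n$ by \eqref{choice}. As the events increase, they all have probability zero. Since $j(u)\in L^1(Q)$ a.s., this proves the claim on $\nabla w$. The claim on $\xi$ follows, because $\xi\in L^2(0,\delta;L^1(D))$ would imply $\nabla w\in L^2(0,\delta;H^{-3}(D))$.

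\subsection{Proof of (ii)}

Let $y$ be the solution starting from the datum just constructed, with $\pi=g=0$ and $B=0$. In the absence of noise, Section~\ref{reg} does not use \eqref{Hq}. Hence $\mu:=-\Delta y+\beta(y)\in L^2(0,T;V_1)$. Choose $t_0\in(0,T)$ with $y(t_0)\in V_2$, and set
\[
u_0:=y(t_0),\qquad g(t):=-(2\mu+\pi(y))(t_0-t)\ \text{ for }t<t_0,\qquad g(t):=0\ \text{ for }t\ge t_0.
\]
On $[0,t_0]$, the function $y(t_0-\cdot)$ solves the problem with these data, with chemical potential $-\mu(t_0-\cdot)$. By uniqueness, $u(t_0)=y(0)$. The argument for (i) now applies to $u(t_0+\cdot)$ and $W(t_0+\cdot)-W(t_0)$, for all $n$ with $T/n\le T-t_0$.

\subsection{Proof of (iii)}

Use \eqref{beta} with $\psi(r):=\chi(r)/|r|$. Then $\beta'\le R(1+\beta^2)$, so $(G_1)$ holds.

At step $n$, first take a cut-off as above with squared $V_1$-norm at most $2^{-n}/n^2$, and a smooth probability density supported where it equals $1$. Obtain $\chi_n$ and the probability density $\varphi_n$ by contracting both around $x_n$ by a factor $\eps_n\le1/n$. This does not increase the $V_1$-norm of the cut-off. Set $\Lambda_n:=e^{1/\eps_n}$. Then $j(n)\le C_n/\eps_n$, with $C_n$ independent of $\eps_n$, while $|\operatorname{supp}\chi_n|\le C\eps_n^2$. If the $\eps_n$ are small enough, $u_0:=\sum_nn\chi_n$ has finite energy and $\norm{\varphi_n}_{C^4}\le\eps_n^{-8}$. By Theorem~\ref{thm2}, $\cE(u(t))$ is bounded.

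Suppose that $\norm{\xi(t)}_1\le Ct^{-\theta}$ for a.e.\ $t$, with $\theta\in[0,1/2)$. By \eqref{weak} and the first inequality in \eqref{walls},
\[
|(u(t)-n,\varphi_n)|\le C\eps_n^{-8}t^{1-\theta},\qquad\big((u(t)-n)^+,\varphi_n\big)\le C\eps_n^{-8}/\Lambda_n.
\]
Fix $k>16/(1-2\theta)$, and let $t\in(\eps_n^k,2\eps_n^k)$ with $n$ large. Then
\[
\big((n-u(t))^+,\varphi_n\big)\le\delta:=C\eps_n^{-8}t^{1-\theta},\qquad\Lambda_n^{-1}\le2\delta\le e^{-3}.
\]
By Chebyshev's inequality, $u(t)\ge n-2\delta$ on a set of measure at least $\eps_n^8/2$. On this set $\xi(t)\ge1/(2\delta)$. Therefore
\[
t^\theta\norm{\xi(t)}_1\ge C^{-1}\eps_n^{16-k(1-2\theta)}\to\infty,
\]
a contradiction. The proof of Theorem~\ref{thm3} is complete.

\end{document}
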